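\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Sharp criteria for persistent hubs]{Sharp criteria for persistence of hubs in growing random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study networks in which the $n$-th vertex arrives with $m_n$ edges, each of which picks an older vertex with probability proportional to a function $f$ of its degree. A persistent hub is a vertex that has the largest degree from some time on. For trees, and for every constant sequence $m_n$, we give a necessary and sufficient condition for a persistent hub, assuming only that $f$ is positive. A hub emerges with probability zero or one. It emerges exactly when $\sum_k f(k)^{-2}<\infty$ and a series built from a single pure birth process converges. It follows that $\sum_k f(k)^{-2}<\infty$ suffices when $f(k)=O(k\sqrt{\log k})$, and that this growth rate is optimal even among non-decreasing functions. For general sequences we remove monotonicity from a theorem of Banerjee and Bhamidi and obtain the optimal constant. For i.i.d.\ sequences, and $f$ of at most linear growth with a Malthusian rate, we find the exact moment condition for persistence.
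\end{abstract}

\maketitle

\section{Introduction and motivation}

When a network grows by preferential attachment, early vertices have a head start and later vertices have strength in numbers. The balance between the two decides whether the best connected vertex ever stops changing. The question matters when one tries to locate the origin of a network from a single snapshot \cite{BDL,BH}, since degrees are most informative when the vertices of largest degree stay the same.

\begin{defn}
Let $\{\G_n\}_{n\ge0}$ be a growing sequence of graphs. A vertex is a \emph{persistent hub} if, for all large $n$, its degree in $\G_n$ exceeds that of every other vertex. The sequence is \emph{$K$-persistent} if there are vertices $u_1,\dots,u_K$ such that, for all large $n$, their degrees in $\G_n$ are strictly decreasing in this order and exceed all other degrees.
\end{defn}

Since the work of Dereich and M\"orters \cite{DM}, the expected criterion for an attachment function $f$ has been $\sum_k f(k)^{-2}<\infty$. Banerjee and Bhamidi \cite{BB} proved that it is sufficient when $f$ is non-decreasing and at most linear, provided that new vertices do not bring too many edges. For trees, Iyer \cite{I1} weakened the hypotheses and conjectured that none is needed. He later disproved this conjecture \cite{I2}, which left open what the correct criterion is.

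\subsection{Aim of this paper}
We have three goals.
\begin{enumerate}[(a)]
\item The main one is to characterize persistence for \emph{every} attachment function when each vertex brings the same number of edges (Theorem \ref{thm:main}). Informally, a hub emerges if and only if $\sum_k f(k)^{-2}<\infty$ and a vertex is outrun by only finitely many of its own children.
\item We derive explicit conditions from this criterion. In particular we determine exactly which growth bounds on $f$ make $\sum_k f(k)^{-2}<\infty$ sufficient (Theorem \ref{thm:env}).
\item We sharpen the conditions of \cite{BB} on the number of edges brought by a new vertex (Theorems \ref{thm:gen} and \ref{thm:iid}).
\end{enumerate}

\subsection{Organization of the paper}
Sections \ref{sec:model} and \ref{sec:key} introduce the model and notation. The results are stated in Section \ref{sec:results} and compared with earlier work in Section \ref{sec:disc}. Section \ref{sec:emb} passes to continuous time, Section \ref{sec:tech} contains the estimates, and Section \ref{sec:proofs} proves the theorems.

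\section{Model definition}\label{sec:model}

We use the model of \cite{BB}. Fix an \emph{attachment function} $f:\mathbb N_0\to(0,\infty)$ and an \emph{attachment sequence} $\{m_n\}_{n\ge1}$ of positive integers. If the sequence is random, it is sampled first. Put $m_0=s_0=0$ and $s_n=m_1+\dots+m_n$.

The graph $\G_0$ is a single vertex $v_0$. To form $\G_n$, add a vertex $v_n$ and let it send $m_n$ edges, one after another, to $\{v_0,\dots,v_{n-1}\}$. Each edge chooses its endpoint with probability proportional to $f$ of the current degree. Multiple edges are allowed. The graphs are trees when $m_n\equiv1$.

\section{Key constructs}\label{sec:key}

There is no standing assumption on $f$. For $i=1,2$ and $k\le\infty$ let
\[
\Phi_i(k)=\sum_{j<k}\frac1{f(j)^i},\qquad a(k)=\max_{j\le k}\frac{f(j)}{j+1},\qquad \Lambda(k)=\sum_{j<k}\frac1{(j+1)a(j)} .
\]
Suppose that $\Phi_2(\infty)<\infty$, and let $E_0,E_1,\dots$ be independent exponential variables of mean one. Define
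\begin{equation}\label{eq:X}
\rho_j=\sum_{l\ge j}\frac{E_l-1}{f(l)},\qquad X_j=\rho_j-\Phi_1(j),\qquad F_j(x)=\pr(X_j\le x).
\end{equation}
The series converges almost surely, so $\rho_j\to0$. Also $X_j-X_{j+1}=E_j/f(j)$, and this tends to zero because its square is summable. Thus $X_j$ decreases to $x_-:=-\Phi_1(\infty)\in[-\infty,0)$.

A pure birth process with rates $f$ that is at level $j$ at time $t$ reaches level $k$ at time $\Phi_1(k)+t+X_j+o(1)$ as $k\to\infty$. We call $t+X_j$ its \emph{limit position}. Of two such processes, the one with the smaller limit position is eventually ahead. So $F_m(X_j)$ is the probability, given the trajectory of a vertex, that a newcomer of degree $m$ born when that vertex reaches degree $j$ finishes ahead of it.

Finally, set
\[
\psi(\theta)=\sum_{j\ge0}\Big[\frac{\theta}{f(j)}-\log\Big(1+\frac{\theta}{f(j)}\Big)\Big],\qquad J(u)=\inf_{\theta>0}\frac{u+\psi(\theta)}{\theta},
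\]
\[
\Gamma(f)=\liminf_{k\to\infty}\big[\Phi_1(k)-J(\log k)\big].
\]
The summands of $\psi(\theta)$ lie in $[0,\theta^2/(2f(j)^2)]$. By direct computation and dominated convergence,
\begin{equation}\label{eq:psi}
\log\E e^{-\theta\rho_j}\le\psi(\theta)\quad(j\ge0,\ \theta\ge0),\qquad \psi(\theta)=o(\theta^2)\quad(\theta\to\infty).
\end{equation}
Constants implicit in $O(\cdot)$ may be random.

\section{Main results}\label{sec:results}

\subsection{Main results: general case}

\begin{theorem}\label{thm:gen}
Let $f$ and $\{m_n\}$ be arbitrary.
\begin{enumerate}[\upshape(i)]
\item If $\Phi_2(\infty)=\infty$, then almost surely there is no persistent hub.
\item Suppose that $\Phi_2(\infty)<\infty$ and that, almost surely,
\begin{equation}\label{eq:gen}
\liminf_{n\to\infty}\frac{\frac13\Lambda(s_n)-\Phi_1(m_n)}{\sqrt{\log n}}>0 .
\end{equation}
Then almost surely $\{\G_n\}$ is $K$-persistent for every $K$.
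\item If $f(j)\le C_f(j+1)$ for all $j$, then \eqref{eq:gen} holds whenever
\[
\limsup_{n\to\infty}\frac{\Phi_1(m_n)}{\log s_n}<\frac1{3C_f}.
\]
The constant is optimal. For $f(j)=j+1$ and any $\gamma\in(1/3,1)$, there is a deterministic sequence for which this $\limsup$ equals $\gamma$ and almost surely there is no persistent hub.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 4.1 and Corollary 4.2]{BB}, where $f$ is non-decreasing and at most linear and the constant is $1/(8C_f)$. Condition \eqref{eq:gen} also holds for every bounded sequence when $f(k)=O(k\sqrt{\log k})$.

For i.i.d.\ sequences the threshold involves a Malthusian rate. Let
\[
h_\lambda(d)=\sum_{k\ge d}\ \prod_{j=d}^k\frac{f(j)}{f(j)+\lambda}.
\]

\begin{theorem}\label{thm:iid}
Let $\{m_n\}$ be i.i.d.\ with mean $\mu\le\infty$. Suppose that $\Phi_2(\infty)<\infty$ and $\bar D:=\limsup_k f(k)/k<\infty$.
\begin{enumerate}[\upshape(i)]
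\item If $\mu=\infty$, then almost surely there is no persistent hub.
\item Suppose that $\mu<\infty$ and that $\E h_{\lambda_*}(m_1)=\mu$ for some $\lambda_*>\bar D$. If
\begin{equation}\label{eq:mom}
\E\, e^{\lambda_*\Phi_1(m_1)}<\infty,
\end{equation}
then almost surely $\{\G_n\}$ is $K$-persistent for every $K$. If \eqref{eq:mom} fails, then almost surely there is no persistent hub.
\end{enumerate}
\end{theorem}

\begin{remark}
The rate $\lambda_*$ always exists when $f(k)=o(k)$ and $\mu<\infty$. Indeed, by \eqref{eq:hbd} below, $\E h_\lambda(m_1)$ then decreases continuously from $\infty$ to $0$ on $(0,\infty)$. For $f(k)=(k+1)^\alpha$ with $1/2<\alpha<1$, condition \eqref{eq:mom} reads $\E\exp(\lambda_*m_1^{1-\alpha}/(1-\alpha))<\infty$. For $f(k)=k+\delta$ one has $\lambda_*=2+\delta/\mu$, and the condition is $\E m_1^{2+\delta/\mu}<\infty$.
\end{remark}

\subsection{Main results: trees and constant sequences}

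In this subsection $m_n=m$ for all $n\ge1$. The following is our principal result.

\begin{theorem}\label{thm:main}
For every $f:\mathbb N_0\to(0,\infty)$, a persistent hub emerges with probability zero or one. The probability is one if and only if $\Phi_2(\infty)<\infty$ and
\begin{equation}\label{eq:crit}
\sum_{j>m}F_m(X_j)<\infty\quad\text{almost surely.}
\end{equation}
\end{theorem}

The criterion involves neither the graph nor a branching process. Outside one boundary case it reduces to a deterministic test that does not depend on $m$.

\begin{theorem}\label{thm:test}
Suppose that $\Phi_2(\infty)<\infty$. If $\Gamma(f)>0$, then almost surely a persistent hub emerges. If $\Gamma(f)<0$, then almost surely none does.
\end{theorem}

\begin{theorem}\label{thm:env}
Let $g:\mathbb N_0\to(0,\infty)$ be non-decreasing with $\sum_j g(j)^{-2}<\infty$.
\begin{enumerate}[\upshape(i)]
\item If $\liminf_k(\log k)^{-1/2}\sum_{j<k}1/g(j)>0$, then for every $f\le g$ with $\Phi_2(\infty)<\infty$ a persistent hub emerges almost surely.
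\item Otherwise there is a non-decreasing $f\le g$, with $\Phi_2(\infty)<\infty$ and $\Phi_1(\infty)=\infty$, for which almost surely there is no persistent hub.
\end{enumerate}
\end{theorem}

Part (i) applies when $g(k)=O(k\sqrt{\log k})$, and part (ii) applies when $g(k)/(k\sqrt{\log k})\to\infty$, however slowly. Faster growth does no harm if it is regular.

\begin{corollary}\label{cor:reg}
Suppose that there are $\beta>1/2$ and $c>0$ with $f(j)/j^\beta\ge cf(i)/i^\beta$ for all $j\ge i\ge1$. Then a persistent hub emerges almost surely.
\end{corollary}

\begin{remark}
In \cite{I1,I2} the function $f$ is applied to the number of children. After a shift of $f$, this is our tree model with $v_0$ started at degree one, and the proof of Theorem \ref{thm:main} applies unchanged. Those papers also allow a hub to be tied with other vertices. By Lemma \ref{lem:red}, this makes no difference when $\Phi_2(\infty)<\infty$.
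\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Related work}
The dichotomy at $\Phi_2(\infty)$ was found in \cite{DM}, for a model in which edges are added independently. Galashin \cite{G} proved persistence for unbounded convex $f$. The strongest earlier results for trees that we know of are those of Iyer \cite{I1}. He proved Theorem \ref{thm:gen}(i) for trees; see \cite[Theorem 4.4]{BB} for general sequences under a regularity condition, and \cite{I3} for finitely many competitors. When $\Phi_2(\infty)<\infty$, he proved persistence under either of two conditions. One is $h_\lambda(0)<\infty$ for some $\lambda$, and the other is the case $\beta=1$ of Corollary \ref{cor:reg}. Both imply \eqref{eq:crit} through the bound \eqref{eq:ann} below.

The counterexample of \cite{I2} modifies a construction of Galganov and Ilienko \cite{GI}. It oscillates, with peaks that grow faster than any polynomial. Theorem \ref{thm:env} shows that persistence can already fail for monotone functions just above $k\sqrt{\log k}$. Theorem \ref{thm:main} replaces the criterion conjectured in \cite[Remark 2.11]{I1} and, for deterministic $f$, confirms the zero-one law conjectured there.

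For i.i.d.\ sequences, \cite[Theorem 4.5]{BB} treats tails of $\Phi_1(m_1)$ of the form $\exp(-cz^\theta)$ with $\theta>1$ or $\theta<1$. Theorem \ref{thm:iid} locates the transition within the case $\theta=1$. For a variant of the affine model, Athreya, Ghosh and Sethuraman \cite{AGS} proved persistence assuming a moment of order strictly greater than $2+\delta/\mu$.

\subsection{Methods}
The embedding goes back to \cite{AK}. Limit positions are the martingale limits of \cite{DM,BB} in different notation. Comparing a vertex with its ancestors is an idea of \cite{OS}, developed in \cite{IL,I1}, and $h_\lambda$ comes from the branching process approach of \cite{RTV}.

The arguments of \cite{BB,I1} use exponential bounds on the chance of catching up. We avoid the resulting loss in two steps. Lemma \ref{lem:red} reduces persistence to the existence of a smallest limit position. Log-concavity then shows that an entire family tree is at most a constant factor more likely than its founder to finish ahead of a given target (Lemma \ref{lem:fam}).

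\subsection{What remains open}
We have no deterministic form of \eqref{eq:crit} when $\Gamma(f)=0$, a case that includes all $f$ with $\Phi_1(\infty)<\infty$. We also do not characterize $K$-persistence for $K\ge2$ and arbitrary $f$, or persistence for arbitrary non-constant sequences.

\section{Continuous embedding}\label{sec:emb}

Let $\{E^{(n)}_j\}_{n,j\ge0}$ be independent exponential variables of mean one, independent of $\{m_n\}$. We call $\{E^{(n)}_j\}_{j\ge0}$ the clocks of $v_n$. The vertex $v_n$ becomes \emph{active} at a time $B_n$, with degree $m_n$, and reaches degree $j\ge m_n$ at time
\[
\tau_n(j)=B_n+\sum_{l=m_n}^{j-1}\frac{E^{(n)}_l}{f(l)} .
\]
We say that $v_n$ \emph{rings} at the times $\tau_n(j)$, $j>m_n$. Set $B_0=0$, and let $B_n$ be the time of the $s_n$-th ring among $v_0,\dots,v_{n-1}$. Let $0=T_0<T_1<\cdots$ list the rings in order, so that $B_n=T_{s_n}$. Attach the $k$-th edge to the vertex that rings at $T_k$. By lack of memory, this produces $\{\G_n\}$. The limit $T_\infty=\lim_kT_k$ may be finite, but every $\tau_n(j)$ is defined in any case.

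Write $d_n(k)$ for the degree of an active vertex $v_n$ at time $T_k$. Let $D_k=\max_n d_n(k)$ and $R_k=\sum_nf(d_n(k))$, both taken over active vertices. Let $\F_k$ be generated by the attachment sequence and the history up to $T_k$, and let $\F_\infty=\sigma(\bigcup_k\F_k)$. Given $\F_k$, the variable $e_k=R_k(T_{k+1}-T_k)$ is exponential of mean one.

\begin{lemma}\label{lem:basic}
Almost surely $D_k\to\infty$ and $T_k\ge\frac13\Lambda(k)-O(1)$.
\end{lemma}

\begin{proof}
At time $T_k$ there are at most $k+1$ active vertices. While $D_k\le D$, the next edge therefore goes to a vertex of maximal degree with probability at least $c_D/(k+1)$, where $c_D>0$. The conditional Borel--Cantelli lemma gives $D_k\to\infty$.

The degrees are at most $k$ and sum to at most $2k$, so $R_k\le3(k+1)a(k)$. Hence $T_k\ge\sum_{l<k}e_l/(3(l+1)a(l))$. Since $a(l)\ge f(0)$, this sum converges almost surely after centering.
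\end{proof}

When $\Phi_2(\infty)<\infty$, define $X^{(n)}_j$ and $\rho^{(n)}_j$ from the clocks of $v_n$ by \eqref{eq:X}. The limit position of $v_n$ is
\begin{equation}\label{eq:Y}
Y_n=B_n+X^{(n)}_{m_n}=\tau_n(j)+X^{(n)}_j=\lim_{l\to\infty}\big[\tau_n(l)-\Phi_1(l)\big]\qquad(j\ge m_n).
\end{equation}
The clocks of $v_n$ are independent of $(B_n,Y_0,\dots,Y_{n-1})$, so the $Y_n$ are almost surely distinct. Given $\F_k$, the variables $Y_n-T_k$ for active $v_n$ are independent, with distribution functions $F_{d_n(k)}$. As $X_j$ decreases in $j$, for distinct active vertices we get
\begin{equation}\label{eq:half}
\pr(Y_n<Y_w\mid\F_k)\le\tfrac12\quad\text{on }\{d_w(k)\ge d_n(k)\}.
\end{equation}
Since $\tau_n(j+1)-\tau_n(j)\to0$, we also have
\begin{equation}\label{eq:deg}
\Phi_1(d_n(k))-T_k\to-Y_n\quad\text{on }\{T_\infty=\infty\}.
\end{equation}

\section{Technical estimates}\label{sec:tech}

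Throughout this section $\Phi_2(\infty)<\infty$.

\subsection{From limit positions to degrees}
Let $W_n=\{Y_n<Y_w\text{ for all }w\ne n\}$.

\begin{lemma}\label{lem:red}
\begin{enumerate}[\upshape(i)]
\item The following events agree up to null sets: $W_n$; $v_n$ has maximal degree, possibly tied, in $\G_l$ for all large $l$; $v_n$ is the unique active vertex of maximal degree at time $T_k$ for all large $k$. In particular $W_n$ is the event that $v_n$ is a persistent hub.
\item If almost surely $T_\infty=\infty$ and $Y_n\to\infty$, then almost surely $\{\G_n\}$ is $K$-persistent for every $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The third event implies the second. On the second, the degree of $v_n$ diverges, by Lemma \ref{lem:basic}. If $Y_w<Y_n$, then $\tau_w(j+1)<\tau_n(j)$ for all large $j$, so $v_w$ eventually has larger degree than $v_n$. Thus the second event implies $W_n$.

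Next we show that $W_n\in\F_\infty$ up to a null set, which needs an argument when $T_\infty<\infty$. Let $\mathcal E_j$ be generated by the attachment sequence and all $E^{(w)}_l$ with $l<j$. Let $\zeta_j$ be the first time that an active vertex has degree at least $j$. The history up to $\zeta_j$ is $\mathcal E_j$-measurable, and $B_n<\zeta_j<T_\infty$ for large $j$. Suppose that $B_n<\zeta_j$ and that some $v_w\ne v_n$ has degree at least $j$ at time $\zeta_j$. By \eqref{eq:Y},
\[
Y_w\le\zeta_j+X^{(w)}_j,\qquad Y_n\ge\zeta_j+X^{(n)}_j .
\]
The variables $X_j^{(i)}$, $i\ge0$, are i.i.d.\ and independent of $\mathcal E_j$, so $\pr(W_n\mid\mathcal E_j)\le1/2$ in this situation. L\'evy's zero-one law gives $\pr(W_n\mid\mathcal E_j)\to\mathbf 1_{W_n}$. Hence, on $W_n$, the vertex $v_n$ is the first to reach every sufficiently large degree. So $W_n$ agrees with the second event, which belongs to $\F_\infty$.

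It follows that $\pr(W_n\mid\F_k)\to\mathbf 1_{W_n}$. By \eqref{eq:half}, $W_n$ implies the third event.

(ii) Now all the $Y_n$ are $\F_\infty$-measurable. For fixed indices $n_1,\dots,n_K$, let $A$ be the event that $Y_{n_1}<\dots<Y_{n_K}$ are the $K$ smallest limit positions. These countably many events have total probability one. If $v_{n_1},\dots,v_{n_K}$ are active at $T_k$ but the degrees are not strictly ordered as $A$ prescribes, then $\pr(A\mid\F_k)\le1/2$ by \eqref{eq:half}. Apply L\'evy's law again.
\end{proof}

\subsection{The law of a limit position}
Fix $m\ge1$.

\begin{lemma}\label{lem:shape}
Each $F_j$ is continuous and log-concave, vanishes for $x\le x_-$, and is positive and strictly increasing on $(x_-,\infty)$. For $j>m$, the ratio $r_j(x)=F_m(x)/F_j(x)$ is non-decreasing on $(x_-,\infty)$ and tends to zero as $x\downarrow x_-$.
\end{lemma}

\begin{proof}
The variable $X_j=E_j/f(j)+X_{j+1}$ has a density and is unbounded above. Convolutions of log-concave densities are log-concave, and so are their distribution functions \cite{P}. Passing to the limit shows that $F_j$ is log-concave. We have $X_l\downarrow x_-$, and $X_j-X_l$ is independent of $X_l$ and arbitrarily small with positive probability. So $F_j(x)>0$ exactly when $x>x_-$. A concave negative function that tends to zero at $+\infty$ is strictly increasing, and this applies to $\log F_j$.

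With $S=X_m-X_j>0$, we have $r_j(x)=\E[F_j(x-S)/F_j(x)]$. For fixed $s>0$, the ratio $F_j(x-s)/F_j(x)\le1$ is non-decreasing in $x$, by log-concavity. It suffices to show that its limit $c$ as $x\downarrow x_-$ is zero. This is clear if $x_-$ is finite. Otherwise $F_j(-ns)\ge c^nF_j(0)$ for all $n$, and $c>0$ would contradict $\E e^{-\theta X_j}<\infty$ for all $\theta>0$.
\end{proof}

\begin{lemma}\label{lem:quant}
Define $q_k$ by $F_m(-q_k)=1/k$ for $k\ge2$. Then $q_k-J(\log k)\to0$.
\end{lemma}

\begin{proof}
Let
\[
L(\theta)=\log\E e^{-\theta X_m}=\psi(\theta)+\sum_{j<m}\log(1+\theta/f(j)),
\]
so that $0\le L(\theta)-\psi(\theta)=o(\theta)$ as $\theta\to\infty$. Markov's inequality gives $q_k\le(\log k+L(\theta))/\theta$ for every $\theta>0$. Choose $\theta_k$ to attain $J(\log k)$ within $1/k$. Since $J(u)=o(u)$ and $\psi\ge0$, we have $\theta_k\to\infty$. Hence $q_k\le J(\log k)+o(1)$.

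Conversely, fix $\delta>0$. Under the measure with density $e^{-\theta X_m-L(\theta)}$, the variable $-X_m$ has mean $L'(\theta)$ and variance $\sum_{j\ge m}(f(j)+\theta)^{-2}$, which tends to zero. By Chebyshev's inequality, for large $\theta$,
\[
\pr\big(-X_m\ge L'(\theta)-\delta\big)\ge\tfrac12\exp\{L(\theta)-\theta L'(\theta)-\theta\delta\}.
\]
The right side decreases continuously to zero in $\theta$. Choose $\theta$ to make it $1/k$, so that $\theta\to\infty$ with $k$. Then
\[
q_k\ge L'(\theta)-\delta=\frac{\log(k/2)+L(\theta)}{\theta}-2\delta\ge J(\log k)-2\delta-o(1).\qedhere
\]
\end{proof}

\subsection{Descendants of a finite population}
In this subsection we assume \eqref{eq:crit} and write $F=F_m$. Let $b_j>x_-$ be the median of $X_j$. The sequence $b_j$ is non-increasing. For $x>x_-$ set
\[
\eps(x)=\sum_{j>m}r_j(x\wedge b_j).
\]

\begin{lemma}\label{lem:one}
We have $\eps(x)\to0$ as $x\downarrow x_-$. Moreover, let $d\ge m$, $x>x_-$ and $y\le x$, and put
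\[
S_j=X_d-X_j,\qquad\kappa=\inf\{j\ge d:y-S_j\ge b_j\}.
\]
Then $\{X_d\le y\}\subset\{\kappa<\infty\}$ up to a null set, and
\begin{equation}\label{eq:one}
\pr(\kappa<\infty)\le2F_d(y),\qquad\E\sum_{d<j<\kappa}F(y-S_j)\le\eps(x)F_d(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $t_N=\sum_{m<j\le N}F(b_j)$. The variable $\sum_{m<j\le N}F(b_j)\mathbf 1\{X_j\ge b_j\}$ lies in $[0,t_N]$ and has mean $t_N/2$. It is therefore at least $t_N/4$ with probability at least $1/3$. It is also bounded by the series in \eqref{eq:crit}, so $\sum_jF(b_j)<\infty$. By Lemma \ref{lem:shape}, $r_j(x\wedge b_j)\le r_j(b_j)=2F(b_j)$. The first claim follows by dominated convergence.

The process $F_j(y-S_j)=\pr(X_d\le y\mid E_d,\dots,E_{j-1})$, $j\ge d$, is a martingale with mean $F_d(y)$ and limit $\mathbf 1\{X_d\le y\}$. The time $\kappa$ is the first at which it is at least $1/2$. This gives the inclusion and, by the maximal inequality, the first bound. For $d<j<\kappa$ we have $y-S_j\le x\wedge b_j$, and so
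\[
F(y-S_j)\le r_j(x\wedge b_j)\,F_j(y-S_j).
\]
Take expectations and sum over $j$.
\end{proof}

Consider the branching process in which the degree of each individual is a pure birth process with rates $f$, and \emph{every} ring produces an independent new individual of degree $m$. We construct it generation by generation, so each individual has a limit position whether or not there is explosion. Let $Q(y)$ be the probability that, starting from one individual of degree $m$ at time zero, some individual has limit position at most $y$.

\begin{lemma}\label{lem:fam}
There is a constant $C_0$ such that $Q(y)\le C_0F(y)$ for all $y\in\mathbb R$.
\end{lemma}

\begin{proof}
Choose $x_0>x_-$ with $\eps(x_0)\le1/2$. Define $Q_i$ like $Q$, using only generations $0,\dots,i$. Then $Q_0=F$ and $Q_i\uparrow Q$. Suppose that $Q_i\le4F$ on $(-\infty,x_0]$, and let $y\le x_0$. Apply Lemma \ref{lem:one} to the founder, whose children are born at the times $S_j$, $j>m$. If $\kappa=\infty$, the founder's own limit position exceeds $y$. Hence
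\[
Q_{i+1}(y)\le\pr(\kappa<\infty)+\E\sum_{m<j<\kappa}Q_i(y-S_j)\le2F(y)+4\eps(x_0)F(y)\le4F(y).
\]
By induction $Q\le4F$ on $(-\infty,x_0]$. Take $C_0=\max\{4,1/F(x_0)\}$.
\end{proof}

The next bound is uniform in the size of the population.

\begin{proposition}\label{prop:pop}
Start the branching process from finitely many individuals, with degrees at least $m$ and maximal degree $D$. The probability that some descendant has limit position at most the minimum of the founders' limit positions is bounded by a quantity that depends only on $f,m,D$ and tends to zero as $D\to\infty$.
\end{proposition}

\begin{proof}
Let
\[
\delta_N=\E\Big[1\wedge C_0\sum_{l\ge N}F(X_l)\Big],
\]
which decreases to zero by \eqref{eq:crit}. The family founded when an individual reaches degree $l$ contains a member finishing ahead of that individual with conditional probability $Q(X_l)$. So, by Lemma \ref{lem:fam}, $\delta_N$ bounds the probability that this happens for some $l\ge N$.

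Let the founders have degrees $d_1=D,d_2,\dots$ and limit positions $Z_1,Z_2,\dots$. Let $A_i$ be the event that a descendant of founder $i$ has limit position at most $\min_lZ_l$. Then $\pr(A_1)\le\delta_D$.

Fix $N$ and $x\in(x_-,b_N)$. For $i\ge2$, condition on the clocks of the other founders, and suppose that $Z_1\le x$. Then $y_i=\min_{l\ne i}Z_l\le x$. Apply Lemma \ref{lem:one} to founder $i$ with $y=y_i$. Since $y_i-S_j\le x<b_j$ for $j\le N$, we have $\kappa>N$. We split the families of its children into two groups.

First take the families founded when it reaches a degree $j<\kappa$. By Lemma \ref{lem:fam} and \eqref{eq:one}, they contain a limit position at most $y_i$ with probability at most $C_0\eps(x)F_{d_i}(y_i)$.

Next take those founded at degrees $j\ge\kappa$. To cause $A_i$, one of their members must finish ahead of founder $i$ itself. The event $\{\kappa=l\}$ is independent of $(X_j)_{j\ge l}$. So this has probability at most $\pr(\kappa<\infty)\delta_N\le2\delta_NF_{d_i}(y_i)$.

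Removing the conditioning, we obtain
\[
\pr(A_i,\ Z_1\le x)\le\big(C_0\eps(x)+2\delta_N\big)\,\pr\big(Z_i=\min_lZ_l\big).
\]
The $Z_i$ are almost surely distinct, so the last probabilities sum to at most one. Therefore
\[
\pr\Big(\bigcup_iA_i\Big)\le\delta_D+1-F_D(x)+C_0\eps(x)+2\delta_N .
\]
Let $D\to\infty$, so that $F_D(x)\to1$. Then let $x\downarrow x_-$, and finally $N\to\infty$.
\end{proof}

\subsection{Growth rate for i.i.d.\ sequences}

\begin{lemma}\label{lem:growth}
Assume the hypotheses of Theorem \ref{thm:iid}(ii) and write $\lambda=\lambda_*$. Then $\lambda T_k\sim\log k$ almost surely. If $\E m_1^p<\infty$ for some $p\in(1,2)$, then almost surely $\lambda T_k\ge\log k-O(1)$, and $\lambda T_k=\log k+O(1)$ on the event $\{D_k=O(k^{1/p})\}$.
\end{lemma}

\begin{proof}
Write $h=h_\lambda$ and $f_*=\inf f$, which is positive because $f(k)\to\infty$. The function $h$ is monotone in $f$, and is the smallest non-negative solution of
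\[
1+h(d+1)-h(d)=\lambda h(d)/f(d).
\]
Choose $\alpha\in(\bar D,\lambda)$ and $b>0$ with $f(j)\le\alpha j+b$ for all $j$. Comparison with constant and affine rates gives
\begin{equation}\label{eq:hbd}
f_*/\lambda\le h(d)\le(\alpha d+b)/(\lambda-\alpha).
\end{equation}

Let $H_k=\sum_nh(d_n(k))$, summed over active vertices. Let $\Delta_k=\lambda h(d)/f(d)$, where $d$ is the degree of the recipient of the $k$-th edge just before it is attached. Put $A_k=h(0)+\sum_{l\le k}\Delta_l$. For $s_n\le k<s_{n+1}$, the equation for $h$ gives
\[
H_k=A_k+U_k,\qquad U_k=\sum_{i=1}^n\big(h(m_i)-m_i\big)-(k-s_n).
\]
By the strong law of large numbers, $n\sim k/\mu$ and $U_k=o(k)$. If $\E m_1^p<\infty$, the Marcinkiewicz--Zygmund law gives $U_k=o(k^{1/p})$. By \eqref{eq:hbd}, both $H_k$ and $A_k$ are of exact order $k$. Also $1/R_k\le1/(f_*(n+1))=O(1/k)$, so martingale convergence gives
\begin{equation}\label{eq:TR}
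T_k=\sum_{l<k}1/R_l+O(1).
\end{equation}

Define
\[
\gamma_k=\frac{\E[\Delta_{k+1}\mid\F_k]}{A_k}=\frac{\lambda}{R_k}\Big(1+\frac{U_k}{A_k}\Big),\qquad\eta_k=\max_{d\le D_k}\frac{\lambda h(d)}{f(d)A_k}.
\]
Then $\Delta_{k+1}/A_k\le\eta_k=O(D_k/k)$. Moreover $\eta_k\to0$, since $D_k\le k$ and $h(d)/f(d)=o(d)$. We have
\[
\E[A_{k+1}/A_k\mid\F_k]\le e^{\gamma_k},\qquad\E[A_k/A_{k+1}\mid\F_k]\le1-\frac{\gamma_k}{1+\eta_k}\le e^{-\gamma_k/(1+\eta_k)}.
\]
Thus $A_k\exp(-\sum_{l<k}\gamma_l)$ and $A_k^{-1}\exp(\sum_{l<k}\gamma_l/(1+\eta_l))$ are non-negative supermartingales, and so are almost surely bounded. This gives
\begin{equation}\label{eq:sand}
\sum_{l<k}\frac{\gamma_l}{1+\eta_l}-O(1)\le\log k\le\sum_{l<k}\gamma_l+O(1).
\end{equation}
The first claim follows from \eqref{eq:TR} and \eqref{eq:sand}. Under the moment assumption, $\sum_l|\gamma_l-\lambda/R_l|<\infty$. If also $D_k=O(k^{1/p})$, then $\sum_l\gamma_l\eta_l<\infty$. The other two claims follow.
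\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
(i) Condition on the attachment sequence and fix $n$. Up to a term that does not depend on $j$, the difference $\tau_n(j)-\tau_{n+1}(j)$ is a partial sum of the independent symmetric variables $(E^{(n)}_l-E^{(n+1)}_l)/f(l)$. The characteristic functions $\prod_l(1+t^2/f(l)^2)^{-1}$ of these sums tend to zero for $t\ne0$. So the sums tend to infinity in absolute value, in probability. By symmetry and Kolmogorov's zero-one law, their $\limsup$ is $+\infty$ and their $\liminf$ is $-\infty$. Hence, for infinitely many $j$,
\[
\tau_n(j)\le\tau_{n+1}(j)<\tau_{n+1}(j+1)<\tau_n(j+1).
\]
Let $A\in\F_\infty$ be the event that $v_n$ is a persistent hub. On $A$, all these times precede $T_\infty$, by Lemma \ref{lem:basic}. So $d_n(k)=d_{n+1}(k)$ for infinitely many $k$. At such a step the two vertices are equally likely to become the hub, and hence $\pr(A\mid\F_k)\le1/2$. By L\'evy's law, $\pr(A)=0$.

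(ii) Fix $\delta>0$ and use \eqref{eq:psi} with $\theta=3\delta^{-1}\sqrt{\log n}$. This gives
\[
\pr\big(\rho^{(n)}_{m_n}\le-\delta\sqrt{\log n}\big)\le n^{-3+o(1)}.
\]
By the Borel--Cantelli lemma and Lemma \ref{lem:basic},
\[
Y_n=B_n-\Phi_1(m_n)+\rho^{(n)}_{m_n}\ge\tfrac13\Lambda(s_n)-\Phi_1(m_n)-o(\sqrt{\log n}).
\]
So \eqref{eq:gen} gives $Y_n\to\infty$, and also $T_\infty=\infty$. Apply Lemma \ref{lem:red}(ii).

(iii) The first claim follows from $\Lambda(k)\ge C_f^{-1}\log k$ and $s_n\ge n$. For the second, let $m_n=\lceil n^\gamma\rceil$ when $n$ is a power of two, and $m_n=1$ otherwise. Then $s_n=n+O(n^\gamma)$, and the $\limsup$ equals $\gamma$. For $s_n\le k<s_{n+1}$ we have
\[
R_k=k+s_n+n+1=3k+O(k^\gamma),
\]
so $T_k=\frac13\log k+O(1)$. The variables $\rho^{(n)}_{m_n}$ are centered with bounded variance. By Chebyshev's inequality and Borel--Cantelli, they are $o(\log n)$ along powers of two. Along these $n$, therefore, $Y_n=(\frac13-\gamma+o(1))\log n\to-\infty$. Lemma \ref{lem:red}(i) rules out a hub.
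\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Here $f(j)\le C(j+1)$ for some $C$, so $T_\infty=\infty$ by Lemma \ref{lem:basic}.

(i) Suppose that $v_u$ is a persistent hub, and fix $w\ne u$. By \eqref{eq:deg}, $\Phi_1(d_u(k))-\Phi_1(d_w(k))$ is bounded. The bound on $f$ then gives $d_w(k)\ge cd_u(k)$ for large $k$, with a random $c>0$. For large $n$,
\[
(1+c)m_n\le d_u(s_n)+d_w(s_n)\le s_n+m_u+m_w,
\]
so $m_n=O(s_{n-1})$. This has probability zero when $\mu=\infty$. That fact is due to Kesten, and we include a proof.

Fix $M$, and let $t(x)=\pr(m_1>x)$ and $I(x)=\int_0^xt(z)\,dz$. The variable
\[
V_n=(m_n\wedge Ms_{n-1})\,t(Ms_{n-1})/I(Ms_{n-1})
\]
has conditional mean $t(Ms_{n-1})$ given $m_1,\dots,m_{n-1}$. On the event that $m_n\le Ms_{n-1}$ for all $n\ge2$, the conditional Borel--Cantelli lemma gives $\sum_nt(Ms_{n-1})<\infty$, and hence $\sum_nV_n<\infty$. On the same event, concavity of $I$ gives $\log I(Ms_n)-\log I(Ms_{n-1})\le MV_n$. So $I$ is bounded, which contradicts $\mu=\infty$.

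(ii) Write $\lambda=\lambda_*$, and choose $p\in(1,2)$ with $p\bar D<\lambda$. Then
\begin{equation}\label{eq:philog}
\liminf_{d\to\infty}\lambda\Phi_1(d)/\log d>p .
\end{equation}
Recall that i.i.d.\ non-negative variables $\xi_n$ are almost surely $o(n)$ if $\E\xi_1<\infty$, and satisfy $\limsup\xi_n/n=\infty$ almost surely otherwise.

Suppose that \eqref{eq:mom} holds. Then $\E m_1^p<\infty$, and Lemma \ref{lem:growth} gives $\lambda B_n\ge\log n-O(1)$. The variables $\exp(-\lambda X^{(n)}_{m_n})$, $n\ge1$, are i.i.d. By \eqref{eq:psi} their mean is at most $e^{\psi(\lambda)}\E e^{\lambda\Phi_1(m_1)}<\infty$, so they are $o(n)$. Hence $Y_n\to\infty$, and Lemma \ref{lem:red}(ii) applies.

Conversely, suppose that the event $A$ that a hub emerges has positive probability. On $A$, Lemma \ref{lem:red}(i) and \eqref{eq:deg} give $\Phi_1(D_k)=T_k+O(1)$. Since $\lambda T_k\sim\log k$, \eqref{eq:philog} yields $D_k=O(k^{1/p})$ on $A$. In particular $m_n\le D_{s_n}=O(n^{1/p})$ on $A$, which forces $\E m_1^p<\infty$. Lemma \ref{lem:growth} now gives $\lambda T_k=\log k+O(1)$ on $A$. Therefore
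\[
e^{\lambda\Phi_1(m_n)}\le e^{\lambda\Phi_1(D_{s_n})}=O(s_n)=O(n)\quad\text{on }A,
\]
and this forces \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:gen}(i) we may assume that $\Phi_2(\infty)<\infty$. Since $X_j$ depends only on $(E_l)_{l\ge j}$, the series in \eqref{eq:crit} converges with probability zero or one.

Suppose that it diverges, and fix $n$. For $l>n$, the conditional probability of $\{Y_l<Y_n\}$ given the clocks of $v_0,\dots,v_{l-1}$ is $F_m(Y_n-B_l)$. A new vertex becomes active after every $m$ rings, so $B_{n+i}\le\tau_n(m_n+im)$. By \eqref{eq:Y},
\[
\sum_{i\ge1}F_m(Y_n-B_{n+i})\ge\sum_{i\ge1}F_m\big(X^{(n)}_{m_n+im}\big)=\infty ,
\]
where the divergence holds because $F_m(X^{(n)}_j)$ is non-increasing in $j$. By the conditional Borel--Cantelli lemma, almost surely $Y_l<Y_n$ for infinitely many $l$. Thus $\pr(W_n)=0$ for every $n$, and by Lemma \ref{lem:red}(i) there is no hub.

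Suppose now that it converges. Let $n\ge1$ and condition on $\F_{s_n}$. The vertices $v_0,\dots,v_n$ all have degree at least $m$. Start the branching process of Proposition \ref{prop:pop} from them at time $B_n$. Going through the rings of retained individuals in order, retain the child born at every $m$-th ring, and discard all other children together with their descendants. The retained individuals evolve exactly as in Section \ref{sec:emb}. Since $D_{s_n}\to\infty$, Proposition \ref{prop:pop} and bounded convergence give
\[
\pr\Big(Y_l\le\min_{i\le n}Y_i\text{ for some }l>n\Big)\to0 .
\]
Hence $\pr(W_0\cup\dots\cup W_n)\to1$, and Lemma \ref{lem:red}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
By Lemma \ref{lem:quant}, $\Gamma(f)=\liminf_k[\Phi_1(k)-q_k]$. Recall that $X_k=-\Phi_1(k)+o(1)$ almost surely.

If $\Gamma(f)<0$, then $X_k\ge-q_k$, and so $kF_m(X_k)\ge1$, for infinitely many $k$. The terms of a convergent series with non-increasing terms are $o(1/k)$. So \eqref{eq:crit} fails.

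Suppose that $\Gamma(f)>0$. Since $q_k\uparrow\Phi_1(\infty)$, this forces $\Phi_1(\infty)=\infty$. For some $\delta>0$ we have $X_k\le-q_k-2\delta$ for all large $k$. Put $p_r=F_m(-r\delta)>0$. At most $1/p_{r+1}$ indices $k$ have $q_k\in[r\delta,(r+1)\delta)$, and each of them has $F_m(-q_k-2\delta)\le p_{r+2}$. It therefore suffices to show that $\sum_rp_{r+1}/p_r<\infty$. By log-concavity, $p_{r+1}/p_r\le(p_{r+1}/p_0)^{1/(r+1)}$. By \eqref{eq:psi} and Markov's inequality, $p_r\le e^{-cr^2}$ for some $c>0$ and all large $r$. So the ratios decay geometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:env}]
(i) Take $\theta=M\sqrt{\log k}$ in the definition of $J$, with $M$ arbitrarily large. By \eqref{eq:psi}, $J(\log k)=o(\sqrt{\log k})$. Since $\Phi_1(k)\ge\sum_{j<k}1/g(j)$, we get $\Gamma(f)=\infty$.

(ii) We flatten $g$ on a sparse sequence of intervals. Given $k_r$, put $G_r=g(k_r)$ and $\ell_r=\lceil G_r^2/r^2\rceil$, and require $k_{r+1}\ge k_r+\ell_r$. Let $f=G_r$ on $[k_r,k_r+\ell_r)$ for each $r\ge1$, and $f=g$ elsewhere. Then $f$ is non-decreasing, $f\le g$, and
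\[
\Phi_2(\infty)\le2\sum_jg(j)^{-2}+\sum_rr^{-2}<\infty .
\]
The first $r-1$ intervals add only a constant to $\sum_{j<k}1/g(j)$. Also $g(k)/\sqrt k\to\infty$, by monotonicity and summability. So the hypothesis allows us to choose the $k_r$ recursively with
\[
\log k_r\ge r^4,\qquad\Phi_1(k_r)\le\frac{\sqrt{\log k_r}}{2r},\qquad G_r\ge4r\sqrt{\log k_r}.
\]
Then $\Phi_1(\infty)\ge\sum_rG_r/r^2=\infty$. Since $z-\log(1+z)\ge\min\{z,z^2\}/4$ for $z\ge0$, the $r$-th interval alone gives $\psi(\theta)\ge\min\{G_r\theta,\theta^2\}/(4r^2)$. Hence
\[
J(\log k_r)\ge\min\Big\{\frac{G_r}{4r^2},\ \inf_{\theta>0}\Big(\frac{\log k_r}{\theta}+\frac{\theta}{4r^2}\Big)\Big\}=\frac{\sqrt{\log k_r}}{r}.
\]
Thus $\Phi_1(k_r)-J(\log k_r)\le-r/2$, and $\Gamma(f)=-\infty$. Both parts now follow from Theorem \ref{thm:test}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Let $\sigma_j^2=\sum_{l\ge j}f(l)^{-2}$. The hypothesis gives $\sigma_j^2\le Cj/f(j)^2$, so $\Phi_2(\infty)<\infty$. It also gives $f(l)\le f(j)/c$ for $1\le l\le j$. Let $X_m'$ be an independent copy of $X_m$. For $j>m$ and $0<\theta\le1/(2\sigma_j)$, Markov's inequality yields
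\begin{equation}\label{eq:ann}
\begin{aligned}
\E F_m(X_j)\le\E e^{\theta(X_j-X'_m)}&=\prod_{l=m}^{j-1}\frac{f(l)}{f(l)+\theta}\ \prod_{l\ge j}\Big(1-\frac{\theta^2}{f(l)^2}\Big)^{-1}\\
&\le\frac43\prod_{l=m}^{j-1}\frac{f(l)}{f(l)+\theta}.
\end{aligned}
\end{equation}
With $\theta=1/(2\sigma_j)$, this is at most $\frac43(1+c'/\sqrt j)^{-(j-m)}$ for some $c'>0$. The bound is summable in $j$, so \eqref{eq:crit} holds.
\end{proof}

\end{document}
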